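# The saturation exponent and its large deviations in the one-dimensional model for high-energy QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the weak-coupling expansion of the saturation exponent in the boost-invariant particle model of Iancu, de Santana Amaral, Soyez and Triantafyllopoulos. With $\tau$ the elementary amplitude and $L=\ln(1/\tau)$, we prove that the exponent equals $3\sqrt3-\frac{9\sqrt3\pi^2}{2}(L+3\ln L+c_*)^{-2}+o(L^{-3})$, and we express $c_*$ through the tail of the mean-field traveling wave. We obtain the generating function of the front position, and the growth rate of the Mellin transform of the average amplitude, to the same accuracy. The rapidity is sent to infinity first, and no universality hypothesis is used. The proof follows the $S$-matrix of the target on projectiles shaped like the traveling wave, which yields matching upper and lower bounds.

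## 1. Introduction

High-energy evolution with Pomeron loops is believed to behave like a noisy reaction–diffusion front [2]. Iancu, de Santana Amaral, Soyez and Triantafyllopoulos [1] built a one-dimensional model in which this belief can be tested, with boost invariance, multiple scattering and a saturating emission rate. Relying on its mean-field limit and on simulations (see also [3]), they argued that it lies in the reaction–diffusion class. They then adapted the Brunet–Derrida formula [4,5] for the saturation exponent,

$$\lambda_s\simeq3\sqrt3-\frac{9\sqrt3\,\pi^2}{2L^2},\qquad L=\ln(1/\tau),\tag{1.1}$$

where $\tau$ plays the role of $\alpha_s^2$.

For noisy fronts in general, Brunet, Derrida, Mueller and Munier [6] predicted that $L$ should be replaced by $L+3\ln L$, and they predicted the cumulants of the front position. The term $3\ln L$ is one of the four hypotheses of their theory, and the constant which follows it was fitted to simulations.

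Less has been proved. Mueller, Mytnik and Quastel [7] established the analog of (1.1) for the stochastic FKPP equation, with an error $O(\ln L/L^3)$ that leaves the coefficient 3 undetermined. The leading correction is also known for branching processes with selection [8,9]. The closest work is that of Maillard [10]. He obtained the statistics of [6], with a model-dependent drift, for $N$-particle branching Brownian motion. His theorem concerns times of order $L^3$ and a prepared initial state, and it explicitly leaves the asymptotic velocity open. To our knowledge, neither the term $3\ln L$ nor the next constant has been established for the asymptotic velocity of any model in this class.

Here we establish both for the model of [1]. Let $R$ be the position of the rightmost particle at rapidity $Y$, and define

$$\lambda_s=\lim_{Y\to\infty}\frac{\langle R\rangle}{Y},\qquad\Lambda(\theta)=\lim_{Y\to\infty}\frac1Y\ln\langle e^{\theta R}\rangle .$$

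We write $\gamma=1/\sqrt3$ and $\lambda_0=3\sqrt3$ for the mean-field slope and velocity. Our main result is that, for every fixed $\theta\ne0$ in $(-2\gamma/3,\gamma)$, as $\tau\to0$,

$$\boxed{\ \frac{\Lambda(\theta)}{\theta}=3\sqrt3-\frac{9\sqrt3\,\pi^2}{2\,[L+3\ln L+c_0-\psi(1-\theta/\gamma)]^2}+o(L^{-3})\ }\tag{1.2}$$

and

$$\boxed{\ \lambda_s=3\sqrt3-\frac{9\sqrt3\,\pi^2}{2\,[L+3\ln L+c_0+\gamma_E]^2}+o(L^{-3}),\qquad c_0=\ln\frac{\sqrt3\,\alpha^2}{2\pi^2}-\frac13\ }\tag{1.3}$$

Here $\psi=\Gamma'/\Gamma$ and $\gamma_E$ is Euler's constant. The pure number $\alpha$ belongs to the *deterministic* problem: the critical mean-field wave, suitably centered, has the tail $(\alpha x+o(1))e^{-\gamma x}$. We shall also transfer (1.2) and (1.3) to the scattering amplitude.

The idea is to locate the front by scattering it off a projectile shaped like a traveling wave of finite width. A slightly too wide projectile gives an upper bound on the velocity, and a slightly too narrow one gives a lower bound. The correction to *each* bound increases with the target field near the saturation line. A single lower bound on that field therefore makes the two meet.

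Several ingredients are borrowed. The sine profile between two boundaries comes from [4,5], and our sums $Z$ and $m$ are relatives of those used in [11]. Products of traveling waves over particles go back to McKean and Neveu [12]. Moments are computed from $e^{-Z}$, with the same function $\psi$ as outcome, in the soluble model of [13]. The matching of a Dirichlet heat flow to a wave follows [14].

Sect. 2 recalls the model and constructs the projectiles. Sect. 3 derives bounds valid for every configuration. Sect. 4 shows that the front contains a full mean-field wave at almost all rapidities, and Sect. 5 deduces (1.2) and (1.3). Sect. 6 gives our conclusions. The Appendix checks the properties of the projectiles.

## 2. Construction of the projectiles

### 2.1 The model and its traveling wave

We use the continuum model of [1], started from one particle at the origin. Given particles at $\{x_i\}$, a new one is deposited at $x$ with rate density

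$$f(x)=Nt(x),\qquad t(x)=1-\prod_i[1-\tau K(x-x_i)],\qquad K(x)=e^{-|x|},\quad N=1/\tau .$$

Introduce the field $A(x)=\tau\sum_iK(x-x_i)$ and the functions $F(A)=1-e^{-A}$ and $J(A)=A-F(A)$. Both functions are increasing and 1-Lipschitz for $A\ge0$, and

$$F(A)\le t\le\min\{A,\ F(A)/(1-\tau)\}.\tag{2.1}$$

The process is thus dominated by a branching random walk with kernel $K$. It does not explode, and $\langle\sum_ie^{\theta x_i}\rangle<\infty$ for $|\theta|<1$.

Adding particles increases $f$. Restarting from the rightmost particle alone therefore gives $R(Y+Y')\ge R(Y)+R'(Y')$, with $R'$ an independent copy. The limits $\lambda_s$ and $\Lambda(\theta)$ then exist by Fekete's lemma.

The mean-field equation is $\partial_Yt=(1-t)\,K*t$. Mollison [15] proved that it has exactly one traveling waveform for each velocity at or above the minimal one, here $\lambda_0$. Write the critical wave as $t=F(\Phi)$, so that

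$$-\lambda_0\Phi'=K*F(\Phi).\tag{2.2}$$

Then $\Phi'<0$, the first three derivatives of $\Phi$ are bounded, and $\Phi'(-\infty)=-2/\lambda_0=-2\gamma/3$.

Since $\frac12(1-\partial^2)$ inverts $K$, we have the identity

$$K*F(\varphi)+v\varphi'=K*[\mathcal D_v\varphi-J(\varphi)],\qquad\mathcal D_v=1+\tfrac v2(\partial-\partial^3).\tag{2.3}$$

In particular $\mathcal D_{\lambda_0}\Phi=J(\Phi)$. On $e^{-zx}$, the operator $\mathcal D_{\lambda_0}$ has eigenvalue $\frac{\lambda_0}2(z-\gamma)^2(z+2\gamma)$. So $\Phi=0$ is a hyperbolic fixed point of this differential equation, and

$$\Phi(x)=(\alpha x+\alpha')e^{-\gamma x}+O(x^2e^{-2\gamma x}),\qquad x\to\infty,$$

with corresponding expansions for the derivatives.

We now take a Laplace transform, in the spirit of [16]. For $0<z<\gamma$,

$$\int e^{zx}J(\Phi)\,dx=\frac{\lambda_0}2(z-\gamma)^2(z+2\gamma)\int e^{zx}\Phi\,dx .$$

The left side is positive and analytic for $0<z<2\gamma$, which forces $\alpha>0$. We translate the wave so that $\alpha'=0$, and this defines $\alpha$. Expanding at $z=\gamma$ gives two sum rules:

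$$\int e^{\gamma x}J(\Phi)\,dx=\frac{9\alpha}2,\qquad\int xe^{\gamma x}J(\Phi)\,dx=\frac{9\alpha}2\,b,\qquad b=\frac1{3\gamma}.\tag{2.4}$$

### 2.2 Waves of finite width

For a width $\ell$, put $\kappa=\pi/\ell$ and $\gamma_\kappa=\gamma\sqrt{1+\kappa^2}$. The operator $\mathcal D_v$ annihilates $e^{-\gamma_\kappa\xi}\sin\kappa\xi$ and $e^{2\gamma_\kappa\xi}$ when

$$v=v(\ell)=\frac{\lambda_0}{\sqrt{1+\kappa^2}\,(1+4\kappa^2)}=\lambda_0-\frac{27\pi^2}{2\gamma\ell^2}+O(\ell^{-4}).\tag{2.5}$$

From now on $\ell$ is the large root of

$$N\alpha^2e^{-\gamma\ell}=6\pi^2/\ell^3,\tag{2.6}$$

and

$$h=\ln^2\ell,\qquad\ell_\pm=\ell\pm h,\qquad\epsilon=\ell^{-1/2},\qquad\delta=h^{-2}.$$

We always take $\tau$ small enough. Positive constants $c,C$ may depend on $\theta$, but not on $\tau$, $Y$ or the configuration. Constants $c_\tau,C_\tau$ may also depend on $\tau$. The symbol $\ell^{-\infty}$ denotes a deterministic quantity that decays faster than any power of $\ell$, such as $e^{-ch}$. We call such a quantity *negligible*.

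We need three projectiles, labeled $a=-,+,0$, with velocities $v_\pm=v(\ell_\pm)$ and $v_0=\lambda_0$. Let $H$ be a smooth increasing step, equal to 0 for $\xi\le0$ and to 1 for $\xi\ge1$. We first specify the dilute tails $p_a(\xi)$, for $\xi\ge0$.

**(i) The narrow projectile.** Take $\kappa=\pi/\ell_-$ and $q(\xi)=e^{-3\gamma_\kappa\xi}\sin(\kappa\xi)/\kappa$. The first minimum of $q$ lies at $\xi_*=\ell_-+b+O(\ell^{-2})$. Set $p_-=\alpha e^{2\gamma_\kappa\xi}[q(\xi)-q(\xi_*)]$ for $\xi\le\xi_*$, and $p_-=0$ beyond. This function is $C^1$, and the jump of its second derivative gives

$$\mathcal D_{v_-}p_-=\tfrac{9\alpha}2e^{-\gamma\xi_*}\,[1+O(1/\ell)]\;\delta_{\rm Dirac}(\xi-\xi_*).\tag{2.7}$$

**(ii) The wide and the auxiliary projectiles.** Take $\kappa=\pi/\ell_+$ and

$$g_+=e^{(\gamma-\gamma_\kappa)\xi}\sin(\kappa\xi)/\kappa,\qquad g_0=\xi(1-\xi/\ell_+).$$

For a large constant $C_1$, let $\xi_1=\ell_+-C_1$ and

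$$p_a=\alpha e^{-\gamma\xi}\,[g_a+H(\xi-\xi_1)(C_1-g_a)],\qquad a=+,0.$$

One has $\mathcal D_v(e^{-\gamma\xi}g)=e^{-\gamma\xi}[(1-v/\lambda_0)g+\frac v2(3\gamma g''-g''')]$. On $[\xi_1,\xi_1+1]$ the derivatives of the bracket in $p_a$ are bounded independently of $C_1$. For $C_1$ large, it follows that

$$\mathcal D_{v_+}p_+=0,\quad\mathcal D_{v_0}p_0=-\frac{9\alpha}{\ell_+}e^{-\gamma\xi}\quad(\xi\le\xi_1);\qquad\mathcal D_{v_a}p_a\le\frac{p_a}4\quad(\xi>\xi_1).\tag{2.8}$$

We attach these tails to the wave. With $E=\Phi-\alpha H\xi e^{-\gamma\xi}$, define

$$\varphi_a=\mu_a\big\{Hp_a+[1-H(\xi-\ell/2)]E\big\},\qquad\mu_-=1-\epsilon,\quad\mu_+=\mu_0=1+\epsilon .$$

The Appendix shows that each $\varphi_a$ is decreasing, and that

$$\mathcal D_{v_a}\varphi_a-J(\varphi_a)=\mu_aH\,\mathcal D_{v_a}p_a+r_a,\qquad K*r_-\ge0,\qquad K*r_{+,0}\le-c\,\epsilon\min(1,e^{-\xi}).\tag{2.9}$$

## 3. Evolution equations for the front position

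### 3.1 The instantaneous velocity

The eikonal $S$-matrix of the target on projectile $a$, placed at $s$, is $e^{-Z_a(s)}$, where

$$Z_a(s)=\sum_i\varphi_a(s-x_i).$$

It increases from 0 to 1 with $s$. Define $S_a$ by $Z_a(S_a)=1$, and abbreviate $S=S_+$. For $u\ge0$ and any fixed $\theta'<2\gamma/3$, the Appendix gives

$$Z_a(S_a+u)\le C(1+u)e^{-\gamma u},\qquad Z_a(S_a-u)\ge\theta'u-C,\tag{3.1}$$

$$S_--\xi_*\le R\le S_a+C,\qquad|S_0-S|\le C.\tag{3.2}$$

Fix $\theta\neq0$ in $(-2\gamma/3,\gamma)$. Our observable is

$$M_a=\int ds\,e^{\theta s}\,\partial_se^{-Z_a(s)} .$$

By (3.1), $ce^{\theta S_a}\le M_a\le Ce^{\theta S_a}$.

A deposit at $x$ multiplies $e^{-Z_a(s)}$ by $1-F(\varphi_a(s-x))$. The master equation therefore gives $M_a$ the drift $\theta V_aM_a$, where

$$V_a=\frac1{M_a}\int ds\,e^{\theta s-Z_a(s)}\int dx\,f(x)F(\varphi_a(s-x)).\tag{3.3}$$

Let $W$ be a bounded process depending only on the past. Then $M_a\exp(-\theta\int_0^YW)$ is a supermartingale if $\theta(V_a-W)\le0$, and a submartingale if $\theta(V_a-W)\ge0$. Integrability holds because $M_a$ decreases with $Y$ for $\theta<0$, while $M_a\le C\sum_ie^{\theta x_i}$ for $\theta>0$.

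By (2.1), the inner integral in (3.3) lies between $B_a$ and $B_a/(1-\tau)$, where $B_a(s)=N\int dx\,F(A)F(\varphi_a)$. In such integrals $A$ is evaluated at $x$ and $\varphi_a$ at $\xi=s-x$. Eq. (2.3) gives the exact relation

$$B_a+v_aZ_a'=N\int dx\,\Big\{A\,[\mathcal D_{v_a}\varphi_a-J(\varphi_a)]-J(A)F(\varphi_a)\Big\}.\tag{3.4}$$

The part $-v_aZ_a'$ of $B_a$ contributes exactly $v_a$ to (3.3).

### 3.2 Bounds valid for every configuration

**(i) The wide projectile.** Insert (2.8) and (2.9) in (3.4), and drop the negative contribution of $r_+$. For $\xi>\xi_1$ we have $F(\varphi_+)\ge\varphi_+/2$, so the remaining integrand is at most

$$\varphi_+\,[A/4-J(A)/2]=\varphi_+\,[F(A)/2-A/4].\tag{3.5}$$

This region contributes at most $C\min\{Ne^{-\gamma\ell_+},Z_+(s)\}$. By (2.6) and (3.1), its effect on $V_+$ is negligible. Hence

$$V_+\le v_+-\frac1{M_+}\int ds\,e^{\theta s-Z_+}G_+(s)+\ell^{-\infty},\qquad G_+=N\!\int_{\xi\le\xi_1}\!dx\,J(A)F(\varphi_+)\ge0.\tag{3.6}$$

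**(ii) The auxiliary projectile.** Define

$$m(s)=\sum_i\min\{1,e^{-\gamma(s-x_i)}\},\qquad m=m(S)\le C .$$

We repeat the previous step, but now keep the negative terms in (2.8), (2.9) and (3.5). Those in (2.8) and (3.5) sum to at most $-(c/\ell)N\int_{\xi\ge1}Ae^{-\gamma\xi}dx$, which accounts for the particles with $x_i\le s$. The term $r_0$ accounts for those with $x_i>s$. The total is at most $-c\,m(s)/\ell$. Integrating it over $s\in[S_0,S_0+1]$ and using (3.2), we find

$$V_0\le\lambda_0-c\,m/\ell+\ell^{-\infty}.\tag{3.7}$$

**(iii) The narrow projectile.** Put $x_*=S_--\xi_*$. There are two cases.

Suppose first that $A(x_*)\ge e^{-\gamma h/2}$. Restrict (3.3) to $s-S_-\in[0,1]$ and $x-x_*\in[2,3]$. Since $|A'|\le A$, this gives $V_-\ge cNe^{-\gamma\xi_*-\gamma h/2}\ge c\,\ell^{-3}e^{\gamma h/2}$. Thus $V_->\lambda_0$, which is stronger than any lower bound we shall need.

Suppose next that $A(x_*)<e^{-\gamma h/2}$. Since $Z_-(S_-)=1$, at most $Ce^{\gamma\xi_*}$ particles lie to the right of $x_*+1$, and their field is negligible everywhere. The other particles produce a field at most $eA(x_*)$ at points $x\ge x_*$. Also $A(x)\le e^{h/8}A(x_*)$ on $[x_*-h/8,x_*]$, and $1/8<\gamma/2$.

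Consequently, for $s\ge S_--h/8$, we have $F(A)\ge(1-\ell^{-\infty})A$ on the support of $\varphi_-$. Smaller values of $s$ carry a negligible fraction of $M_-$, by (3.1). Using (2.3), (2.7) and (2.9), we obtain

$$V_-\ge(1-\ell^{-\infty})\Big[v_-+\frac1{M_-}\int_{s\ge S_--h/8}\!ds\,e^{\theta s-Z_-}G_-(s)\Big],\tag{3.8}$$

$$G_-(s)=\tfrac{9\alpha}2Ne^{-\gamma\xi_*}A(s-\xi_*)\,[1+O(\epsilon)]\ge0 .$$

### 3.3 Two preliminary estimates

Drop $G_\pm$, and note that $v_\pm=v(\ell)+O(h/\ell^3)$. Use the supermartingale built on $M_+$ for $\theta>0$, and that built on $M_-$ for $\theta<0$. With (3.2), this gives for all three projectiles and all allowed $\theta$

$$\big\langle e^{\theta[S_a-v(\ell)Y]}\big\rangle\le C_\tau e^{ChY/\ell^3}.\tag{3.9}$$

Next take the supermartingale supplied by (3.7) at $\theta=1/4$. The Cauchy–Schwarz inequality and (3.9) at $\theta=-1/4$ yield

$$\Big\langle\exp\Big(\frac c\ell\int_0^Ym\,dY'\Big)\Big\rangle\le C_\tau e^{CY/\ell^2}.\tag{3.10}$$

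## 4. From BFKL diffusion to the traveling wave

Set $\beta=1/20$, and call a configuration *regular* if $m\le\ell^{\beta-1}$. In a regular configuration, all the distances $\xi_i=S-x_i$ exceed $c\ln\ell$.

Let $\sigma(\xi)=(\ell/\pi)\sin(\pi\xi/\ell)$ on $[0,\ell]$, and $\sigma=0$ elsewhere. For $|u|\le u_0=\sqrt{\ln\ell}$, the explicit tails give

$$Z_\pm(S+u)=\mu_\pm\alpha e^{-\gamma u}\Big[\sum_i\sigma(\xi_i)e^{-\gamma\xi_i}+O(hm)\Big]=e^{-\gamma u}[1+O(\epsilon)].\tag{4.1}$$

The last step uses $Z_+(S)=1$. By (3.1), the range $|u|>u_0$ contributes a fraction $O(e^{-cu_0})\ll\delta$ of $M_\pm$. Hence

$$M_\pm=e^{\theta S}\,[\Gamma(1-\theta/\gamma)+O(\delta)].\tag{4.2}$$

Define $T$ by $\frac{27}2(\pi/\ell)^2T=\beta\ln\ell$. The next two subsections prove the following statement.

**Relaxation.** *Suppose the configuration at rapidity $Y$ is regular. Then, outside an event of negligible conditional probability, the field at $Y+T$ satisfies*

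$$A(x)\ge\Phi(x-X)-\ell^{-\infty}e^{-\gamma(x-X)}\quad\text{for }|x-X|\le3h,\tag{4.3}$$

*where $X=S(Y)-\ell+v(\ell)T+O(\ell^{-2\beta})$.*

For the proof we shift the origins so that the interval starts at $Y=0$, with $S=\ell$.

### 4.1 Linear evolution inside the front

**(i) Removing the noise.** Put $\epsilon_1=e^{-\gamma h/4}$ and $\eta=\tau/\epsilon_1^2$. At fixed $x$, the process $\Sigma=N[A(Y,x)-A(0,x)]$ has jumps in $[0,1]$ and compensator $\bar\Sigma=\int_0^YK*f$. Thus $\exp[-\epsilon_1\Sigma+(1-e^{-\epsilon_1})\bar\Sigma]$ is a supermartingale. With probability at least $1-e^{-1/\epsilon_1}$, we therefore have $\Sigma\ge(1-\epsilon_1)\bar\Sigma-\epsilon_1^{-2}$ for all $Y$.

Apply this on a grid of mesh $\epsilon_1$ in $|x|\le\ell^3$, and interpolate using $|K'|\le K$. Outside an event of negligible probability,

$$A\ge\bar A-\eta,\qquad\bar A=A(0,\cdot)+(1-3\epsilon_1)\int_0^YK*F(A),$$

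for $|x|\le\ell^3$ and $Y\le T$. It follows that, for $|x|\le\ell^3/2$,

$$\partial_Y\bar A\ge(1-3\epsilon_1)K*F(\bar A)-3\eta.\tag{4.4}$$

The rest of the proof is deterministic.

**(ii) A comparison principle.** Let $y=x-\lambda_0Y$. If $Q$ solves the linear equation $\partial_YQ=K*Q$, then $\rho=e^{\gamma y}Q$ solves

$$\partial_Y\rho=\mathcal G\rho=\lambda_0\rho'+\int du\,e^{\gamma u}K(u)\,[\rho(y-u)-\rho(y)].$$

The operator $\mathcal G$ generates a random walk with jump rate 3, exponential jump tails, zero mean, and variance 27 per unit rapidity.

Suppose that $e^{\gamma y}|Q|$ is polynomially bounded in $\ell$ and $|y|$. Set $U=e^{\gamma y}(Q-\bar A)^+$, where the superscript denotes the positive part. We have

$$Q-(1-3\epsilon_1)F(\bar A)\le(Q-\bar A)^++3\epsilon_1Q^++J(Q^+).$$

Moreover, $e^{\gamma y}\eta$ is negligible for $y\le\ell-h$, and $e^{\gamma y}K*J(Q^+)$ is negligible for $y\ge h$. Hence (4.4) implies

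$$\partial_YU\le\mathcal GU+\ell^{-\infty}\tag{4.5}$$

on $I=[h,\ell-h]$. If instead $Q\ge0$ solves $\partial_YQ=K*F(Q)$, the term $J$ is absent, and (4.5) holds on $|y|\le\ell-h$.

By Dynkin's formula, $U$ is then bounded, up to $\ell^{-\infty}$, by its mean value at the point where the walk, run backward in rapidity, leaves the interval or reaches the initial rapidity.

**(iii) The lowest mode.** Let $\rho_0=e^{\gamma y}A(0,y)$. Regularity, (2.6) and (4.1) give

$$\sup\rho_0+\int\rho_0\le C\ell^{2+\beta},\qquad\int\rho_0\,\sigma=\frac{3\tau e^{\gamma\ell}}\alpha[1+O(\epsilon)]=\alpha\,[1+O(\epsilon)]\int\sigma^2 .\tag{4.6}$$

Put $d=\ell^{1-3\beta}$. Keep only the part of $\rho_0$ in $[h+d,\ell-h-d]$, and extend it to the line by odd reflections about the ends of $I$. Let $\rho$ be the evolution of this function under $\mathcal G$, and $\bar\rho$ its evolution under $\frac{27}2\partial_y^2$. Then $\bar\rho$ solves the Dirichlet problem in $I$, and it is non-positive on the two neighboring images of $I$.

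The law of the walk consists of an atom of weight $e^{-3Y}$ and a density. That density differs from the Gaussian by at most $C/Y$, uniformly, for $Y\ge1$. This is the usual local limit theorem, obtained by Fourier inversion; the transform of $e^{\gamma u}K(u)$ is integrable. Displacements larger than $h\ell$ have negligible probability for $Y\le T$. Thus

$$|\rho-\bar\rho|\le Ch\,\ell^{2+\beta}/Y\le\ell^{8\beta}\qquad\text{for }d^2/h\le Y\le T .$$

For $Y\le d^2/h$, a displacement as large as $d$ has negligible probability. So $\rho\le\ell^{8\beta}$ on the neighboring images of $I$ for all $Y\le T$. The comparison principle, with $Q=e^{-\gamma y}\rho$, now gives

$$e^{\gamma y}\bar A\ge\bar\rho-3\ell^{8\beta}\qquad\text{in }I,\quad d^2/h\le Y\le T .$$

Expand $\bar\rho$ in sine modes. The truncation changes the projection in (4.6) by a fraction $O(d\,\ell^{\beta-1})=O(\ell^{-2\beta})$. The lowest mode therefore has initial slope $\alpha[1+O(\ell^{-2\beta})]$. By $Y=T$ it has decayed by the factor $\ell^{-\beta}$, to the same relative accuracy.

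The initial data are non-negative in $I$, and $|\sin kz|\le k\sin z$ on $[0,\pi]$. The higher modes are thus a relative correction $O(\ell^{-2\beta})$ once $Y\ge2T/3$. Finally, $\ell^{8\beta}\ll\ell^{-3\beta}d$. Altogether,

$$e^{\gamma y}\bar A\ge\alpha\,\ell^{-\beta}\,y\,(1-C\ell^{-2\beta})\qquad\text{for }d\le y\le2d,\quad2T/3\le Y\le T.\tag{4.7}$$

### 4.2 The non-linear region

Take $Q=\Phi(y-y_0)$, with $e^{\gamma y_0}=\ell^{-\beta}(1-C'\ell^{-2\beta})$ and $C'$ large. Apply the comparison principle on $[-d,d]$, starting at rapidity $2T/3$.

By (4.7), $U=0$ on $[d,2d]$. For $y\le-d$, $U$ is negligible because of the factor $e^{\gamma y}$. Elsewhere it is polynomially bounded. The walk jumps over $[d,2d]$ with negligible probability, and it stays in $[-d,d]$ for a time $T/3$ with probability at most $Ce^{-cT/d^2}$.

Hence $U$ is negligible on $[-d,d]$ at $Y=T$. This is (4.3), with $X=\lambda_0T+y_0$. By (2.5) and the definition of $T$, this equals $v(\ell)T+O(\ell^{-2\beta})$, as claimed.

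### 4.3 The frequency of large fluctuations

Let $\hat v=v_++\ell^{-\infty}$ be the upper bound on $V_+$ at $\theta=1/4$. At this value of $\theta$, define

$$\Delta(Y)=\ln\frac{M_+(Y)}{M_+(Y-T)}-\frac{\hat vT}4 .$$

We call a rapidity $Y\ge T$ *good* if

(i) the configurations at $Y-T$ and $Y$ are regular;

(ii) the exceptional event of the relaxation statement does not occur in $[Y-T,Y]$;

(iii) $|\Delta(Y)|\le\delta$.

At a good rapidity, (4.2) gives $S(Y)=S(Y-T)+v(\ell)T+O(\delta)$. So (4.3) holds with

$$X=S-\ell+O(\delta),\tag{4.8}$$

where $S$ now refers to the current configuration.

Let $\Theta$ be the total length of the rapidities in $[0,Y]$ that are not good. We claim that

$$\mathrm{Prob}(\Theta>\delta Y)\le C_\tau\exp(-Y\ell^{-5/2}).\tag{4.9}$$

For large $Y$, it suffices to bound the probability that each condition fails on a length exceeding $\delta Y/4$.

For (i), Markov's inequality and (3.10) give the bound $C_\tau\exp[-(c\,\delta\ell^\beta-C)Y/\ell^2]$.

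For (iii), consider the grid $Y_k=Y_0+kT$, with $Y_0\in[0,T)$. Let $\Delta_k=\Delta(Y_k)$, and let $\nu$ count the violations on this grid up to $Y$. By the supermartingale property,

$$e^{\Delta_k/2}\cosh(\Delta_k/2)=\tfrac12(1+e^{\Delta_k})$$

has conditional mean at most 1. Hence $\langle\exp(\frac12\sum_k\Delta_k+c\,\delta^2\nu)\rangle\le1$. The sum telescopes, so Cauchy–Schwarz and (3.9) give

$$\big\langle e^{c\delta^2\nu/2}\big\rangle^2\le\big\langle e^{-\frac12\sum_k\Delta_k}\big\rangle\le C_\tau e^{ChY/\ell^3}.$$

The violating length is $T$ times the average of $\nu$ over $Y_0$. Jensen's and Markov's inequalities then give the bound $C_\tau\exp(-c\,\delta^3Y/T+ChY/\ell^3)$.

For (ii), the corresponding count obeys $\langle e^\nu\rangle\le\exp(\ell^{-\infty}Y)$, and the same averaging applies. Since $T=O(\ell^2\ln\ell)$, this proves (4.9).

## 5. The saturation exponent and the generating function

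### 5.1 Matching the two bounds

Consider a good rapidity, and put $s=S+u$ with $|u|\le u_0$.

In $G_+$, keep only $x=X+x'$ with $|x'|\le h/2$. By (4.8), in this range

$$F(\varphi_+)=\alpha\,(h-u+x')\,e^{-\gamma(\ell+u-x')}\,[1+O(\delta)].$$

Insert (4.3), and use the sum rules (2.4), whose tails beyond $h/2$ are negligible. For $G_-$, insert (4.3) at the single point $s-\xi_*=X+h-b+u+O(\delta)$. With (2.6), the two results read

$$G_\pm(S+u)\ge\frac{27\pi^2}{\ell^3}\,e^{-\gamma u}\,[h\pm(b-u)]\,(1-C\delta).\tag{5.1}$$

By (4.1) and (4.2), the integrals in (3.6) and (3.8) now reduce to averages with the probability density

$$\frac{\gamma\exp(\theta u-\gamma u-e^{-\gamma u})}{\Gamma(1-\theta/\gamma)},\qquad\text{whose mean is}\qquad\bar u=-\frac{\psi(1-\theta/\gamma)}\gamma .$$

They give

$$V_+\le v_+-\frac{27\pi^2}{\gamma\ell^3}(h+b-\bar u)+\frac{C\delta h}{\ell^3},\qquad V_-\ge v_-+\frac{27\pi^2}{\gamma\ell^3}(h-b+\bar u)-\frac{C\delta h}{\ell^3}.$$

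But $v_\pm=v(\ell)\pm27\pi^2h/(\gamma\ell^3)+O(h^2/\ell^4)$. The terms proportional to $h$ cancel, and the two bounds meet. Since $\delta h=1/h$,

$$V_+\le v_*+\frac C{h\ell^3},\qquad V_-\ge v_*-\frac C{h\ell^3},\qquad v_*=v(\ell+\bar u-b).\tag{5.2}$$

### 5.2 The high-energy limit

Let $W_\pm=v_*\pm C/(h\ell^3)$ at good rapidities, and $W_\pm=v_*\pm Ch/\ell^3$ at the others. Then $V_+\le W_+$ and $V_-\ge W_-$ always. Of the two processes $M_\pm\exp(-\theta\int W_\pm)$, one is therefore a supermartingale and the other a submartingale.

On the event $\Theta\le\delta Y$, we have $|\int_0^YW_\pm-v_*Y|\le CY/(h\ell^3)$.

On the complementary event we use Hölder's inequality, with an exponent $p>1$ such that $p\theta$ is still allowed. By (3.9) and (4.9), this event contributes at most

$$C_\tau\exp(ChY\ell^{-3}-cY\ell^{-5/2})\longrightarrow0$$

to the mean of either process, and also to $\langle M_\pm\rangle e^{-\theta v_*Y}$.

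For either sign of $\theta$, (3.2) bounds $e^{\theta R}$ above by $C_\tau$ times the $M_\pm$ of the supermartingale. It bounds $e^{\theta R}$ below by $c_\tau$ times that of the submartingale. Letting $Y\to\infty$, we conclude that

$$\Lambda(\theta)=\theta v_*+O\big(1/(h\ell^3)\big).\tag{5.3}$$

Eq. (2.6) gives $\gamma\ell=L+3\ln L+\ln(\sqrt3\alpha^2/2\pi^2)+o(1)$, and $\gamma b=1/3$. Inserting these in (2.5) proves (1.2).

Jensen's inequality gives $-\Lambda(-\theta)/\theta\le\lambda_s\le\Lambda(\theta)/\theta$ for $\theta>0$. We let $\tau\to0$ and then $\theta\to0$. Since $\psi(1)=-\gamma_E$, this proves (1.3).

### 5.3 Physical consequences

**(i) The average amplitude.** One has $\tau K(x-R)\le t(x)\le\min\{1,Z_+(x)\}$. For $0<\theta<\gamma$, the integral $\int e^{\theta x}t(x)\,dx$ therefore lies between $c_\tau e^{\theta R}$ and $CM_+$. Every limit point, as $Y\to\infty$, of

$$\frac1{\theta Y}\ln\int dx\,e^{\theta x}\langle t(x)\rangle_Y$$

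thus obeys (1.2). In this sense $\Lambda(\theta)$ replaces the BFKL eigenvalue $2/(1-\theta^2)$ once all Pomeron loops are summed.

**(ii) The saturation line.** Fix $0<t_0<1$. Following the definition in [1], let $x_s$ be the largest $x\ge0$ with $t(x)\ge t_0$, or zero if there is none. Then $x_s\le S+C$. Conversely, restarting from the rightmost particle gives

$$\langle x_s(Y+Y')\rangle\ge\mathrm{Prob}\big(t(0)\ge t_0\text{ at }Y'\big)\,\langle R(Y)\rangle .$$

The probability tends to 1 as $Y'\to\infty$, because deposits near the origin occur at a rate bounded below. Every limit point of $\langle x_s\rangle/Y$ therefore obeys (1.3).

**(iii) The fluctuations.** Subtracting (1.3) from (1.2) eliminates $\alpha$:

$$\lim_{\tau\to0}L^3\,[\Lambda(\theta)-\theta\lambda_s]=9\pi^2\sum_{k\ge2}\zeta(k)\,(\theta/\gamma)^k .\tag{5.4}$$

This is exactly the generating function predicted in [6]. Its quadratic term corresponds to a front diffusion coefficient $9\pi^4/L^3$.

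## 6. Conclusions

We have determined the high-energy motion of the front in the model of [1] directly from its master equation. The outcome is as follows.

(i) The saturation exponent is known through order $L^{-3}$. This proves (1.1) and the correction $3\ln L$ conjectured in [6], and it determines the constant beyond them. That constant depends on the mean-field wave through the single number $\alpha$.

(ii) The generating function (5.4) has the reaction–diffusion form at infinite rapidity, starting from a single particle. In this sense the universality proposed in [1] is established.

(iii) The interval of $\theta$ cannot be widened. The formula has a pole at $\theta=\gamma$. For $\theta<-2\gamma/3$, the event with no emission, of probability $e^{-2Y}$, already gives $\Lambda\ge-2>\theta\lambda_0$.

The results have limits. They are asymptotic in $\tau$, and we make no claim about their accuracy at realistic couplings. The number $\alpha$ is fixed by (2.2), but we have not evaluated it numerically. Eq. (5.4) is proved at fixed $\theta$; identifying its Taylor coefficients with the individual cumulants of order $k\ge2$ requires an exchange of limits that we have not justified. Finally, the proof uses the kernel $e^{-|x|}$ of [1], and other kernels remain to be treated.

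## Appendix A. On the shape of the projectiles

**(i) The remainder in (2.9).** Drop the label $a$, and write $\varphi=\mu\bar\varphi$. Then

$$r=\mu\tilde r+[F(\mu\bar\varphi)-\mu F(\bar\varphi)],\qquad\tilde r=\mathcal D_v\bar\varphi-H\mathcal D_vp-J(\bar\varphi).$$

On $[0,\ell/2+1]$, the difference $p-\alpha\xi e^{-\gamma\xi}$ and its first three derivatives are $O(\ell^{-1}(1+\xi)^2e^{-\gamma\xi})$. Also $v-\lambda_0=O(\ell^{-2})$. We estimate $\tilde r$ in three regions.

- For $\xi\le1$, the equation $\mathcal D_{\lambda_0}\Phi=J(\Phi)$ gives $\tilde r=O(1/\ell)$.
- For $1\le\xi\le\ell/2$, we have $\tilde r=J(\Phi)-J(\bar\varphi)+(\mathcal D_v-\mathcal D_{\lambda_0})E=O(\ell^{-1}\xi^3e^{-2\gamma\xi})$.
- For $\xi\ge\ell/2$, we have $\tilde r=O(\xi^2e^{-2\gamma\xi})$.

Since $2\gamma>1.1$, this gives $|\tilde r|\le C\ell^{-1}\min(1,e^{-1.1\xi})$. Hence $|K*\tilde r|\le C\ell^{-1}\min(1,e^{-\xi})$.

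By concavity of $F$, the bracket in $r$ has the sign of $1-\mu$ everywhere. For $\xi\le0$, where $\bar\varphi\ge\Phi(0)$, its modulus is at least $c\epsilon$. Its convolution with $K$ therefore has modulus at least $c\epsilon\min(1,e^{-\xi})$. Since $\epsilon\gg1/\ell$, (2.9) follows.

**(ii) Monotonicity.** For $\xi$ below any fixed constant, $\varphi'<0$ follows from $\Phi'<0$. For larger $\xi$, $E$ is exponentially smaller than $p$, and the logarithmic derivative of $e^{\gamma\xi}p$ is below $\gamma/2$. This is immediate except for $p_-$ on $[\ell_-/2,\xi_*]$.

There, $p_-'$ has the sign of $q'+2\gamma_\kappa[q-q(\xi_*)]$. This expression vanishes at $\xi_*$, and its derivative is

$$e^{-3\gamma_\kappa\xi}\,[\sin(\kappa\xi)/\kappa-4\gamma_\kappa\cos\kappa\xi]>0 .$$

So $p_-'<0$ on $[\ell_-/2,\xi_*)$ as well.

**(iii) The estimates (3.1) and (3.2).** For $\xi\ge0$, up to bounded factors,

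$$\varphi_a(\xi)\asymp e^{-\gamma\xi}\min\{1+\xi,\ \omega_a(\xi)\}.\tag{A.1}$$

Here $\omega_{+,0}=\max(\ell_+-\xi,1)$, while $\omega_-=\min\{\xi_*-\xi,(\xi_*-\xi)^2\}$ up to $\xi_*$ and zero beyond. Each $\omega_a$ is non-increasing. Therefore

$$\varphi_a(\xi+u)\le C(1+u)e^{-\gamma u}\varphi_a(\xi)\qquad(\xi\ge-C,\ u\ge0).\tag{A.2}$$

Every particle has $\varphi_a(S_a-x_i)\le1$, so $S_a-x_i\ge-C$. This gives $R\le S_a+C$. Summing (A.2) over particles gives the first part of (3.1).

The second part follows by summing the inequality $\varphi_a(\xi-u)\ge(\theta'u-C)\varphi_a(\xi)$, valid whenever $\varphi_a(\xi)\le1$. We check it in three cases.

- For bounded $\xi$, it follows from $\Phi'(-\infty)=-2\gamma/3$.
- For large $\xi$ and $u\le\xi$, it follows from (A.2).
- For large $\xi$ and $u>\xi$, the ratio $\varphi_a(\xi-u)/\varphi_a(\xi)$ is at least $c(1+u-\xi)e^{\gamma\xi}/(1+\xi)\ge u$.

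Finally, $\varphi_0\asymp\varphi_+$ by (A.1), so (3.1) gives $|S_0-S|\le C$. The bound $S_-\le R+\xi_*$ holds because $\varphi_-$ vanishes beyond $\xi_*$.
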